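\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\B}{{\mathbb B}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\gD}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Blow-up for the Cahn-Hilliard Equation]
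{Finite Time Blow-up for the Cahn-Hilliard Equation\\
on Manifolds with Conical Singularities\\
and on a Three-Dimensional Domain with a Cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cahn-Hilliard equation with constant mobility and quartic double-well potential has short time solutions on manifolds with conical singularities of any dimension, and these are known to be global in dimensions two and three. We prove that in every sufficiently large dimension there are conic manifolds, as well as bounded convex domains with Neumann conditions, on which solutions with smooth initial values become unbounded in finite time. The same happens in a bounded domain of $\R^3$ with a cusp. Within a symmetry class, the initial values leading to blow-up are dense in the energy space.

Near the tip we reduce the problem to a complex Ginzburg-Landau equation with a linear imaginary potential. Its zero solution is stable, but the damping by the cubic term sustains a front. This front reaches the tip in finite time, and its amplitude grows at the self-similar rate.
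\end{abstract}
\maketitle

\section{Introduction}
The purpose of this article is to prove that solutions of the Cahn-Hilliard equation on a manifold with conical singularities can blow up in finite time. The argument also applies to certain Euclidean domains, one of them three-dimensional.

A manifold with conical singularities is, for us, a compact connected $(n+1)$-dimensional manifold $\B$ with boundary, whose interior carries a Riemannian metric equal to
\[
dx^2+x^2h(x)
\]
on a collar $(0,1)\times\partial\B$. The metrics $h(x)$ on $\partial\B$ depend smoothly on $x\in[0,1)$, so that warped cones are included. We consider real solutions of
\begin{equation}\label{CH}
\partial_tu+\gD^2u+\gD(u-u^3)=0,\qquad u(0)=u_0 .
\end{equation}
On a Euclidean domain we impose the usual Neumann conditions on $u$ and $\gD u$. The equation describes phase separation in a binary mixture. It is the gradient flow in $H^{-1}$ of the energy
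\[
\cE(u)=\int_\B\Big(\frac12|\nabla u|^2+\frac14(u^2-1)^2\Big)\,dV .
\]

Roidos and Schrohe \cite{RS1}, \cite{RS2} solved \eqref{CH} for short times on conic manifolds of arbitrary dimension. They work in Mellin-Sobolev spaces and obtain maximal regularity from bounded imaginary powers and $R$-sectoriality of the cone Laplacian. Schrohe and Seiler \cite{SS} later established a bounded $H_\infty$-calculus, and Vertman \cite{V} obtained short time solutions on manifolds with edges. Lopes and Roidos \cite{LR1}, \cite{LR2} showed that on conic manifolds of dimension two and three the solutions are global and possess a global attractor. This leaves the question whether the short time solutions of \cite{RS2} can always be continued.

One might expect that they can. The energy is convex up to a quadratic term, the cubic term is dissipative, and there is a unique global solution of finite energy in every dimension. Global regularity on smooth domains of dimension at most three goes back to Elliott and Zheng \cite{EZ}. The $L^\infty$-bound of Caffarelli and Muler \cite{CM} holds in all dimensions, but requires a nonlinearity of linear growth. For $\partial_tu+\gD^2u=\gD(|u|^{p-1}u)$ on $\R^N$, \'Alvarez-Caudevilla and Galaktionov \cite{AG} obtain global bounded solutions for $p\le(N+2)/(N-2)$ and leave open whether blow-up occurs for larger $p$. Blow-up is classical when the nonlinearity has the opposite sign, see \cite{EZ}, \cite{AG}. For \eqref{CH} itself we know of no earlier example.

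We answer the question in the negative. The following spaces will be considered; in each case the point $x=0$ is called the tip.
\begin{itemize}
\item[(i)] The product of $S^1$ with the closed $n$-ball, with any $O(2)\times O(n)$-invariant conic metric for which $h(0)$ is the standard metric of $S^1\times S^{n-1}$.
\item[(ii)] The convex sector $\{z\in\R^{n+1}:|z|<1,\ z_{n+1}>|z|\cos\theta_0\}$ with a suitable angle $\theta_0\sim2/\sqrt n$. Here $x=|z|$.
\item[(iii)] The domain in $\R^3$ given in cylindrical coordinates by
\[
\Omega_\beta=\{(r,\theta,z): r<1,\ |z|<r^\beta\}.
\]
Here $x=(r^2+\beta z^2)^{1/2}$, and $n=\beta+1$ need not be an integer.
\end{itemize}
\medskip

{\bf Theorem.} {\it There is an $n_0$ such that, for $n\ge n_0$, each of these spaces carries a smooth function $u_0$, vanishing near the tip, with the following property. There is a $T^*\in(0,\infty)$ such that the solution of \eqref{CH} is bounded on $[0,T']\times\B$ for every $T'<T^*$, and
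\[
\|u(t)\|_{L^\infty}\to\infty\quad\text{as }t\uparrow T^* .
\]
Moreover, there are $T\in[T^*,\infty)$ and $c,C>0$ such that the finite energy solution satisfies
\begin{equation}\label{rate}
\frac{c}{\sqrt{T-t}}\le\frac1{\vol\Sigma(t)}\int_{\Sigma(t)}u(t)^2\,dV\le\frac{C}{\sqrt{T-t}},\qquad 0\le t<T,
\end{equation}
where $\Sigma(t)=\{\frac12\cR(t)<x<2\cR(t)\}$ and $\cR(t)=\big(8(n-1)^3(T-t)\big)^{1/4}$.}
\medskip

In particular, the maximally regular solutions of \cite{RS2} are not global in general, see Remark \ref{MR}. By \eqref{rate}, the norm of $u(t)$ in $L^p$ tends to infinity as $t\uparrow T$ for every $p>n+1$. Case (iii) shows that global regularity in three dimensions depends on the regularity of the boundary. No fine tuning of $u_0$ is needed: within a symmetry class, we obtain a set of initial values which is open in $H^1\cap L^\infty$ and dense in $H^1\cap L^4$, see Theorem \ref{main}. On the other hand, $n_0$ comes from a compactness argument and is not explicit, and we do not claim that $T^*=T$. Whether blow-up occurs on smooth closed manifolds of large dimension is not decided here.

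Let us describe the mechanism. Symmetry confines the solution to those modes on the cross-section whose eigenvalue is at least some number $\lambda$. For large $n$, a wave $x^{ik(n-1)/2}$ in the lowest of these modes moves towards the tip under the flow of $-\gD^2$. Its amplitude changes at a rate proportional to
\[
4k^2-\Big(k^2+\frac{4\lambda}{(n-1)^2}\Big)^2 .
\]
If $\lambda$ is slightly below $(n-1)^2/4$, a narrow band around $k=1$ is amplified. This is compatible with the decay of the energy, because the volume shrinks towards the tip. A linear wave soon drifts out of the band. Accordingly, the equation for its envelope contains the complex Airy operator, which has empty spectrum on the line. On a half-line with Dirichlet condition, however, this operator has eigenvalues. We show that, in an exponentially weighted space, the cubic term acts as such a boundary condition. It therefore keeps a front alive at all scales.

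Several ingredients have predecessors. The loss of weighted positivity of $\gD^2$ in large dimensions is familiar from elliptic boundary regularity, see Maz'ya \cite{M} and Maz'ya and Nazarov \cite{MN}. For the justification of Ginzburg-Landau equations on bounded slow time intervals see \cite{CE}, \cite{KSM}. The contrast between the Airy operator on the line and on the half-line underlies Almog's work on superconductors \cite{A}. Replacing a saturating nonlinearity by a Dirichlet condition is a device from the theory of pulled fronts \cite{EvS}, \cite{HNRR}. That a nonlinear wave can follow a moving band which extinguishes linear waves is the principle of the sliding filters of Mollenauer, Gordon and Evangelides \cite{MGE}. Blow-up in spite of a defocusing sign was discovered for the Schr\"odinger equation by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}. Their proof starts from self-similar solutions of the compressible Euler equations, while we do not construct a profile.

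Section 2 provides the notion of solution, formulates the general theorem and checks its hypotheses for (i)--(iii). Section 3 deals with the Ginzburg-Landau equation and can be read independently. In Section 4 we prove a scale invariant bound for \eqref{CH} and derive the Ginzburg-Landau equation as a limit. The induction over the scales is carried out in Section 5.

\section{Preliminary Results on Energy Solutions and Critical Tips}

\subsection{Energy solutions}
From now on, $\B$ is a manifold with conical singularities, a bounded convex domain, or one of the domains $\Omega_\beta$, $\beta\ge2$. We realize $-\gD$ as the self-adjoint operator associated with the form $\int|\nabla u|^2dV$ on $H^1=H^1(\B)$.

These spaces are volume doubling and satisfy the Poincar\'e inequality on balls. In the first two cases this is well known. On $\Omega_\beta$ put $\zeta=z/r^\beta$. The Euclidean metric is equivalent to $dr^2+r^2d\theta^2+r^{2\beta}d\zeta^2$. A ball of radius $\tau$ about a point with $r=r_0$ is therefore comparable to a coordinate box with sides of order $\tau$, $\tau/(r_0+\tau)$ and $\tau/(r_0+\tau)^\beta$, truncated to the range of the coordinates. As $dV=r^{\beta+1}dr\,d\theta\,d\zeta$ is a product measure, both properties reduce to their one-dimensional versions.

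Consequently the heat kernel has Gaussian upper bounds \cite{St}, and $e^{z\gD}$ is uniformly bounded on $L^1$ in each sector $|\arg z|\le\theta<\pi/2$, see \cite{CCO}. The Dunford integral and duality then give
\begin{equation}\label{Linfty}
\|e^{-t\gD^2}f\|_{L^\infty}+t^{1/2}\|\gD e^{-t\gD^2}f\|_{L^\infty}\le C\|f\|_{L^\infty},\qquad t>0.
\end{equation}

We call $u$ an {\em energy solution} if, on bounded time intervals, $u$ belongs to $L^\infty(H^1\cap L^4)\cap L^2(\cD(\gD))$, the function $g=-\gD u+u^3-u$ belongs to $L^2(H^1)$, and $\partial_tu=\gD g$ in $L^2((H^1)')$. Such a solution is continuous with values in $L^2$.

\begin{proposition}\label{energy}
{\rm(a)} Every $u_0\in H^1\cap L^4$ is the initial value of a unique global energy solution. The integral over $0\le t\le1$ of
\[
e(t)=\|u(t)\|^2_{L^2}+\|\gD u(t)\|^2_{L^2}+\|u(t)^3\|^2_{L^2}
\]
is bounded in terms of $\B$ and $\cE(u_0)$.

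{\rm(b)} If also $u_0\in L^\infty$, there is a $T^*\in(0,\infty]$ such that $u$ is bounded on $[0,T']\times\B$ for $T'<T^*$. If $T^*<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\uparrow T^*$.
\end{proposition}

\begin{proof}
(a) For $f$ of mean zero let $\|f\|_{-1}=\|(-\gD)^{-1/2}f\|_{L^2}$. We have $\|f\|_{L^2}^2\le\|\nabla f\|_{L^2}^2+\frac14\|f\|_{-1}^2$. On the affine subspace of $(H^1)'$ determined by the mean of $u_0$, the lower semicontinuous functional $\cE$ is therefore convex up to a multiple of the squared norm. By \cite[Chapter III]{B} it has a global gradient flow, along which $\cE$ decreases and $\int\|\partial_tu\|_{-1}^2dt\le\cE(u_0)$. For almost every $t$, the element $g$ of $(H^1\cap L^4)'$ thus lies in $H^1$, with $\|\nabla g\|_{L^2}=\|\partial_tu\|_{-1}$. Its mean is controlled by the energy. Testing $-\gD u+u^3=g+u$ with truncations of $u^3$ gives $\|u^3\|_{L^2}\le\|g+u\|_{L^2}$, and the bound for $e$ follows. To see uniqueness, test the equation for the difference $f$ of two solutions with $(-\gD)^{-1}f$.

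(b) By \eqref{Linfty}, the equation
\[
u(t)=e^{-t\gD^2}u_0+\int_0^t\gD e^{-(t-\tau)\gD^2}(u^3-u)(\tau)\,d\tau
\]
can be solved by contraction in $L^\infty$, for a time depending only on $\|u_0\|_{L^\infty}$. Maximal $L^2$-regularity shows that the solution lies in $L^2(\cD(\gD))$. Hence $u^3-u\in L^2(H^1)$, and a second application shows that $u$ is the energy solution. Now continue it to its maximal interval.
\end{proof}

\begin{remark}\label{MR}\rm
In \cite{RS2} the Laplacian is realized in the Mellin-Sobolev space $\cH^{s,\gamma}_p(\B)$ with domain $\cH^{s+2,\gamma+2}_p(\B)\oplus\mathbb C$, where $s\ge0$, $p\ge n+1$ and $\gamma>(n-3)/2$. For $n\ge3$ the first space embeds into $L^2$ and the second into $\cD(\gD)\cap L^\infty$. The solutions constructed there are thus bounded energy solutions. Every $u_0\in C_c^\infty(\B^\circ)$ is admissible in \cite{RS2}, and the corresponding solution cannot be continued up to or beyond $T^*$.
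\end{remark}

\subsection{Critical tips}
Suppose that a compact group $G$ acts isometrically on $\B$, and let $\chi:G\to\{\pm1\}$ be a nontrivial character. We call a function $f$ {\em odd} if $f\circ\mathfrak g=\chi(\mathfrak g)f$ for all $\mathfrak g\in G$. By uniqueness, odd initial values have odd energy solutions. For real $n>1$ we put
\[
\eps=\Big(\frac2{n-1}\Big)^{1/3}.
\]
By $\mu_0$ we denote the absolute constant furnished by Proposition \ref{cone} below.

\begin{definition}\label{tip}
We say that $\B$ has a {\em critical tip of order $n$} if some point of its completion has a punctured neighborhood $(0,x_0)\times Y$, with coordinates $(x,y)$, of the following kind. The manifold $Y$ is compact, possibly with boundary. The group $G$ acts only on $Y$ and preserves a smooth probability measure $dy$. The curves $y=\mathrm{const}$ are orthogonal to the slices $\{x\}\times Y$. Finally, uniformly as $x\to0$:
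\begin{itemize}
\item[(T1)] $|\nabla x|^2=1+O(x)$, $x\gD x=n+O(x)$, and $dV$ is a constant multiple of $(1+O(x))\,x^ndx\,dy$.
\item[(T2)] There is an odd function $\phi\in C^\infty(Y)$ with $\|\phi\|_{L^2(Y)}=1$ and $\|\phi\|_{L^6(Y)}\le10$, which satisfies the Neumann condition on $(0,x_0)\times\partial Y$ and
\[
x^2\gD\phi=-\lambda\phi+O(x),\qquad\lambda=\frac{(n-1)^2}4(1-\mu\eps^2),\qquad\mu_0\le\mu\le2\mu_0 .
\]
\item[(T3)] For all odd $f\in H^1(Y)$, with $f^\perp=f-\phi\int_Yf\phi\,dy$,
\[
\int_Yx^2|\nabla f|^2(x,y)\,dy\ge(1+O(x))\,\lambda\int_Y\Big(f^2+\frac12(f^\perp)^2\Big)\,dy .
\]
\end{itemize}
\end{definition}

The constants in the terms $O(x)$ may depend on $\B$ in any way. Note that $\nabla x$ is tangent to $(0,x_0)\times\partial Y$, so that functions of $x$ satisfy the Neumann condition there.

\begin{theorem}\label{main}
There is an $n_0$ with the following property. If $\B$ has a critical tip of order $n\ge n_0$, then there is a set $\cO$ of initial values whose energy solutions satisfy \eqref{rate} for some $T,c,C\in(0,\infty)$, and hence have $T^*\le T$. The set $\cO$ is open in the odd part of $H^1\cap L^\infty$ and dense in the odd part of $H^1\cap L^4$. It contains functions $f(x)\phi(y)$ with $f\in C_c^\infty(0,x_0)$.
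\end{theorem}

\subsection{The three examples}
The theorem in the introduction follows from Theorem \ref{main}, Proposition \ref{energy} and the next lemma.

\begin{lemma}
For large $n$, the spaces {\rm(i)}, {\rm(ii)} and {\rm(iii)} have critical tips of order $n$.
\end{lemma}

\begin{proof}
The values of $\sqrt\lambda$ allowed in (T2) form an interval whose length is asymptotic to $\mu_0/(2\eps)$. For large $n$ it contains an integer $m$. Let $G_m\subset O(2)$ be generated by the reflections in the nodal lines of $\sin m\theta$, and let $\chi$ be the determinant. The odd functions on $S^1$ are spanned by $\sin km\theta$, $k\ge1$.

Ad (i). Take $G=G_m\times O(n)$ and $\phi=\sqrt2\sin m\theta$. The eigenvalues of $-\gD_{h(0)}$ on odd functions are $k^2m^2$. As $h(x)$ is smooth in $x$, (T1)--(T3) hold with $\lambda=m^2$.

Ad (ii). Now $Y$ is a spherical cap with polar coordinates $\theta\le\theta_0$ and $y'\in S^{n-1}$, and (T1) is clear. Let $G=\{\pm1\}\times O(n-1)$ act on $y'$, with $\chi$ the first factor. Odd functions expand into zonal harmonics in $y_1'$ of odd degree $k$. This leads to the operators
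\[
-\partial_\theta^2-(n-1)\cot\theta\,\partial_\theta+k(k+n-2)\sin^{-2}\theta
\]
with Neumann condition at $\theta_0$. Let $\lambda$ be the lowest eigenvalue for $k=1$, and put $\lambda_*=(n-1)\sin^{-2}\theta_0$. The substitution $\tau=\sin\theta$ shows that the mean of $\sin^{-2}\theta$ over $Y$ is at most $\frac n{n-2}\sin^{-2}\theta_0$. Hence $\lambda_*\le\lambda\le\frac n{n-2}\lambda_*$. We define $\theta_0$ by $\lambda_*=\frac14(n-1)^2(1-\frac32\mu_0\eps^2)$. Then $\lambda$ is as required in (T2).

For $k\ge3$, all eigenvalues exceed $3\lambda_*$. The derivative of a nonconstant eigenfunction for $k=0$ is a Dirichlet eigenfunction for $k=1$, so the second eigenvalue for $k=0$ is at least $\lambda_*$. By the min-max principle, the second eigenvalue for $k=1$ is at least $2\lambda_*$. This gives (T3).

It remains to bound $\phi=f(\theta)\sqrt n\,y_1'$, where $f>0$ for $\theta>0$. The function $f'\sin^{n-1}\theta$ vanishes at both endpoints, and its derivative changes sign once, from plus to minus. So $f$ increases. Moreover $f/\sin\theta$ decreases, since
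\[
\big(\sin^{n-1}\theta\,(f'\sin\theta-f\cos\theta)\big)'=(n-\lambda)f\sin^n\theta<0 .
\]
Therefore $f(\theta_0)\sin\theta/\sin\theta_0\le f\le f(\theta_0)$, and Jensen's inequality gives $\sup f^2\le\frac n{n-2}$. As the sixth moment of $\sqrt n\,y_1'$ is at most $15$, (T2) follows.

Ad (iii). Take $G=G_m$, $y=(\theta,\zeta)\in S^1\times[-1,1]$ with $\zeta=z/r^\beta$, and $\phi=\sqrt2\sin m\theta$. The gradients of $x$, $\theta$ and $\zeta$ are mutually orthogonal. We have
\[
x=r(1+\beta\zeta^2r^{2\beta-2})^{1/2},\qquad|\nabla x|^2=\frac{r^2+\beta^2z^2}{x^2},\qquad\gD(x^2)=2n+2,
\]
as well as $dV=r^ndr\,d\theta\,d\zeta$ and $\gD\phi=-m^2r^{-2}\phi$. This gives (T1) and (T2) with $\lambda=m^2$. Since $|\nabla\zeta|\ge r^{-\beta}$, we have $x^2|\nabla f|^2\ge(\partial_\theta f)^2+\lambda(\partial_\zeta f)^2$ for small $x$. On odd functions the form on the right has the eigenvalues $\lambda(k^2+\pi^2l^2/4)$, $k\ge1$, $l\ge0$. This proves (T3).
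\end{proof}

\section{Persistent Fronts for a Ginzburg-Landau Equation}

\subsection{The amplitude equation}
For $\mu\ge10$ and $\kappa\ge1$ we consider
\begin{equation}\label{GL}
\partial_sA=d\,\partial_X^2A-32iXA+(1-i)\big(4\mu A-6\kappa|A|^2A\big),\qquad d=4-12i,
\end{equation}
on the real line. In this section $\|\cdot\|$ is the norm of $L^2(\R)$. We put
\[
|f|_\xi=\|f\|_{L^2(\xi,\xi+1)},\qquad\|f\|_\ul=\sup_{\xi\in\R}|f|_\xi,
\]
and write $L^2_\ul$ for the corresponding space. A {\em solution} on $[0,\Theta]$ is a distributional solution in $L^\infty(0,\Theta;L^2_\ul)\cap L^2(0,\Theta;H^1_\loc)$. By the Gagliardo-Nirenberg inequality it lies in $L^6(0,\Theta;L^6_\loc)$, and hence in $C([0,\Theta];L^2_\loc)$.

\begin{lemma}\label{weights}
Every element of $L^2_\ul$ is the initial value of a unique global solution. Let $w>0$ be locally Lipschitz with $|w'|\le cw$, $c>0$. Then any two solutions satisfy, for $0\le s\le\Theta$,
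\begin{gather}
\|wA(s)\|^2+\int_0^\Theta\!\!\int w^2\big(|\partial_XA|^2+|A|^4\big)\le C\|wA(0)\|^2,\label{w1}\\
\|w(A-\tilde A)(s)\|\le C\|w(A-\tilde A)(0)\|,\label{w2}
\end{gather}
where $C$ depends only on $c$, $\mu$ and $\Theta$.
\end{lemma}

\begin{proof}
The map $z\mapsto(1-i)|z|^2z$ is monotone on $\mathbb C$, since
\[
\Re\big((1-i)(2|z|^2h+z^2\bar h)\bar h\big)\ge(2-\sqrt2)|z|^2|h|^2 .
\]
For $B=A-\tilde A$ and a compactly supported Lipschitz function $w$ we therefore have
\[
\frac d{ds}\|wB\|^2+4\|w\partial_XB\|^2\le C\|w'B\|^2+8\mu\|wB\|^2 .
\]
If $\tilde A=0$, we may add $12\kappa\int w^2|A|^4$ on the left. As $B$ is bounded in $L^2_\ul$, the integrated inequality extends to the weights $\min\{w,ke^{-c|X|}\}$, with $w$ as in the statement. Gronwall's lemma and $k\to\infty$ give \eqref{w1} and \eqref{w2}, and thus uniqueness. For existence, solve the Dirichlet problem on $(-k,k)$ by Galerkin's method. Estimate \eqref{w1} with the weights $e^{-|X-\xi|}$ is uniform in $k$ and $\xi$, and the Aubin-Lions lemma allows us to pass to the limit.
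\end{proof}

The solution operator $S(s)$ of $\partial_sv=d\,\partial_X^2v-32iXv$ has the kernel
\[
(4\pi ds)^{-1/2}\exp\Big(-\frac{(X-X')^2}{4ds}-16is(X+X')-\frac{256}3\,d\,s^3\Big).
\]
We read off that
\begin{equation}\label{Airy1}
\|S(s)f\|\le e^{-s^3}\|f\|,\qquad\|S(s)f\|_\ul\le Ce^{-s^3}\|f\|_\ul,
\end{equation}
and that, for any $c>0$ and $0<s\le\Theta$,
\begin{equation}\label{Airy2}
|S(s)f|_\xi\le C_{c,\Theta}\,s^{-1/4}\sum_{k\in\mathbb Z}e^{-c|\xi-k|}\|f\|_{L^1(k,k+1)} .
\end{equation}
The transpose of $S(s)$ maps test functions to functions of Gaussian decay. In view of the uniformly local bounds \eqref{w1}, solutions of \eqref{GL} therefore satisfy Duhamel's formula.

\subsection{The cubic term as a boundary condition}
Put $P=\sqrt{\mu/10}$ and $q=(1+3i)P$, so that $dq=40P$. The substitution
\begin{equation}\label{subst}
A(s,X+80Ps)=\kappa^{-1/2}e^{-i(160P^2s+1280Ps^2)}e^{-qX}v(s,X)
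\end{equation}
transforms \eqref{GL} into
\begin{equation}\label{wall}
\partial_sv=d\,\partial_X^2v-32iXv-6(1-i)e^{-2PX}|v|^2v .
\end{equation}
By a solution of \eqref{wall} we mean a function $v$ with $v(0)\in L^2(\R)$ that arises in this way. Estimate \eqref{w1} with $w=e^{PX}$ shows that $v\in L^\infty(L^2)\cap L^2(H^1)$ on bounded time intervals. Testing with $\bar v$ times a cut-off function, which is then removed, we obtain
\begin{equation}\label{wallenergy}
\|v(s)\|^2+\int_0^s\!\!\int\big(8|\partial_Xv|^2+12e^{-2PX}|v|^4\big)=\|v(0)\|^2 .
\end{equation}

For $P=\infty$ we interpret \eqref{wall} as the linear equation on $X>0$ with $v(s,0)=0$. As in Lemma \ref{weights}, this problem has a unique solution in $L^\infty(L^2)\cap L^2(H^1_0)$ for every initial value in $L^2(0,\infty)$. It is continuous in $L^2$ and satisfies \eqref{wallenergy} without the quartic term. We denote the solution operator by $S_+(s)$ and let it act on $L^2(\R)$ by restriction and extension by zero.

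\begin{lemma}\label{limit}
Let $P_j\to\infty$, where $P_j=\infty$ is allowed. Let $v_j$ be corresponding solutions of \eqref{wall} with $\|v_j(0)\|\le c$ and $v_j(0)\rightharpoonup f$ in $L^2(\R)$. Then, for every $s>0$, $v_j(s)\rightharpoonup S_+(s)f$ in $L^2(0,\infty)$, and
\[
\limsup_{j\to\infty}\|v_j(s)\|\le\|S_+(s)f\|+ce^{-s^3}.
\]
\end{lemma}

\begin{proof}
We may pass to subsequences. By \eqref{wallenergy}, $v_j$ is bounded in $L^\infty(0,s;L^2)\cap L^2(0,s;H^1)$, hence in $L^6((0,s)\times\R)$. Moreover
\[
\int_0^s\!\!\int_{X<0}|v_j|^2\le\Big(\frac s{2P_j}\Big)^{1/2}\Big(\int_0^s\!\!\int e^{-2P_jX}|v_j|^4\Big)^{1/2}\to0 .
\]
The cubic term is bounded in $L^2$ on $X>0$, and tends to zero in $L^2$ on $X>X_0$ for each $X_0>0$. By the Aubin-Lions lemma, $v_j$ converges in $L^2((0,s)\times(-\infty,k))$ for every $k$. Its pairings with functions in $C^\infty_c(0,\infty)$ converge uniformly in time. The limit belongs to $L^2(0,s;H^1(\R))$, vanishes for $X<0$ and solves the linear equation for $X>0$. So it equals $S_+(\cdot)f$, which proves the first assertion.

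Let $\chi_k=\chi_1(\cdot/k)$, where $\chi_1$ is smooth, $0\le\chi_1\le1$, $\chi_1=0$ on $X\le1$ and $\chi_1=1$ on $X\ge2$. Then $\chi_kv_j$ solves the linear equation on the whole line, with a right hand side of norm $O(1/k)$ in $L^1(0,s;L^2)$, uniformly in $j$. By \eqref{Airy1}, $\|\chi_kv_j(\tau)\|\le ce^{-\tau^3}+C/k$ for $\tau\le s$. Along a subsequence, $(1-\chi_k)v_j(\tau)$ converges in norm for all $k$ and almost all $\tau<s$. As $\|v_j(s)\|\le\|v_j(\tau)\|$, we get
\[
\limsup\|v_j(s)\|\le\|S_+(\tau)f\|+ce^{-\tau^3}+C/k .
\]
Now let $k\to\infty$ and $\tau\uparrow s$.
\end{proof}

\begin{lemma}\label{split}
There are a bounded projection $\Pi\ne0$ of finite rank on $L^2(\R)$ and constants $C_*>0$, $0<r_2<r_1$, such that $\Pi$ commutes with $S_+(1)$, annihilates the functions supported in $X\le0$, and
\[
\|S_+(k)\Pi f\|\ge C_*^{-1}r_1^k\|\Pi f\|,\qquad\|S_+(k)(1-\Pi)f\|\le C_*r_2^k\|f\|,\qquad k=1,2,\dots
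\]
\end{lemma}

\begin{proof}
Lemma \ref{limit} with $P_j=\infty$ and $f=0$ shows that the essential norm of $S_+(1)^k=S_+(k)$ is at most $e^{-k^3}$. So $S_+(1)$ has essential spectral radius zero, and its nonzero spectrum consists of isolated eigenvalues of finite algebraic multiplicity.

There is at least one such eigenvalue. Indeed, $32i/d=\frac45(-3+i)$ has a cube root $z$ with $|\arg z|<\pi/3$. If $z_0$ is a zero of the Airy function, then $f(X)=\Ai(zX+z_0)$ vanishes at $0$, decays rapidly as $X\to+\infty$, and satisfies $df''-32iXf=dz^2z_0f$. We let $\Pi$ be the Riesz projection for the eigenvalues of $S_+(1)$ of largest modulus. It annihilates the kernel of $S_+(1)$, and the estimates follow from the spectral radius formula.
\end{proof}

\subsection{A trapping set}
We introduce the sets
\begin{align*}
\cF&=\{\kappa^{-1/2}e^{-qX}v:\ \|v\|\le5,\ \|\Pi v\|\ge1\},\\
\cF_0&=\{\kappa^{-1/2}e^{-qX}v:\ \|v\|<4,\ \|\Pi v\|>2\}.
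\end{align*}
In terms of $v\in L^2(\R)$, the first is weakly compact, and the second is open and nonempty. Both are invariant under multiplication by complex numbers of modulus one.

\begin{proposition}\label{cone}
There are an integer $k_0\ge1$ and a number $\mu_0\ge10$ with the following property. Let $\mu\ge\mu_0$ and $\kappa\ge1$, let $A$ be a solution of \eqref{GL} with $A(0)\in\cF$, and let $\Theta$ be a positive multiple of $k_0$. Then there is a $\sigma$ with $|\sigma|\le81P\Theta$ such that
\[
A(\Theta,X+\sigma)=\kappa^{-1/2}e^{-qX}v_1(X),\qquad\|v_1\|=3,\quad\|\Pi v_1\|\ge\tfrac52 .
\]
\end{proposition}

\begin{proof}
Along with $A$, also $e^{32i\sigma s}A(s,X+\sigma)$ solves \eqref{GL}. By iteration it is thus enough to treat $\Theta=k_0$. Choose $k_0$ so large that
\[
5C_*r_2^{k_0}+5e^{-k_0^3}\le c_0/20,\qquad\text{where }c_0=C_*^{-1}r_1^{k_0}.
\]
We claim that, for large $P$, every solution of \eqref{wall} with $\|v(0)\|\le5$ and $\|\Pi v(0)\|\ge1$ satisfies
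\begin{equation}\label{claim}
\|\Pi v(k_0)\|\ge c_0/2,\qquad\|v(k_0)\|\le\tfrac{11}{10}\|\Pi v(k_0)\| .
\end{equation}
Otherwise there are counterexamples $v_j$ with $P_j\to\infty$ and $v_j(0)\rightharpoonup f$, where $\|f\|\le5$ and $\|\Pi f\|\ge1$. By Lemmas \ref{limit} and \ref{split}, $\|\Pi v_j(k_0)\|$ tends to $c'=\|S_+(k_0)\Pi f\|\ge c_0$, while $\limsup\|v_j(k_0)\|\le c'+c_0/20$. So \eqref{claim} holds for large $j$, a contradiction.

Define $\sigma'$ by $e^{-P\sigma'}\|v(k_0)\|=3$. Since $c_0/(2\|\Pi\|)\le\|v(k_0)\|\le5$, we have $|\sigma'|\le C/P$. By \eqref{subst}, the choice $\sigma=80Pk_0+\sigma'$ leads to $v_1=e^{-q\sigma'}v(k_0,\cdot+\sigma')$, up to a factor of modulus one. As $\Pi$ has finite rank, its composition with the translation by $\sigma'$ tends to $\Pi$ in operator norm as $P\to\infty$. Hence $\|\Pi v_1\|\ge\frac{30}{11}-o(1)$. No constant in this argument depends on $\kappa$.
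\end{proof}

The errors that we shall meet later do not decay as $X\to+\infty$. They are controlled by the stability of the zero solution.

\begin{theorem}\label{trap}
Let $\mu\ge\mu_0$ and $\kappa\ge1$. There are $\Theta\ge1$ and $\delta_0>0$ such that, for $0<\delta\le\delta_0$, every solution $A$ of \eqref{GL} has the following properties.
\begin{itemize}
\item[(a)] If $\|A(0)\|_\ul\le\delta$, then $\|A(\Theta)\|_\ul\le\delta/4$.
\item[(b)] If $\|A(0)-F\|_\ul\le\delta$ for some $F\in\cF$, then $\|A(\Theta,\cdot+\sigma)-F_1\|_\ul\le\delta/4$ for some $F_1\in\cF_0$ and $|\sigma|\le81P\Theta$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{Airy1} we can fix a multiple $\Theta$ of $k_0$ such that $e^{4\mu\Theta}S(\Theta)$ has norm at most $1/8$ on $L^2_\ul$. The constants below depend only on $\mu$, $\kappa$ and $\Theta$.

In the situation of (b) we have $F\in L^2_\ul$. Let $\tilde A$ be the solution with initial value $F$, and let $B=A-\tilde A$. We apply Lemma \ref{weights} with $w=e^{-P|X-k|}$. Since $\|wF\|\le5e^{-Pk}$, this gives
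\[
\sup_{s\le\Theta}\|B(s)\|_\ul\le C\delta,\qquad
\big\||A|^2+|\tilde A|^2\big\|_{L^2((0,\Theta)\times(k,k+1))}\le C(e^{-Pk}+\delta).
\]
The difference of the cubic terms is bounded by $C(|A|^2+|\tilde A|^2)|B|$. We insert this into Duhamel's formula and use \eqref{Airy2} with $c=2P$. The Cauchy-Schwarz inequality in $X$ and in $s$ yields
\begin{equation}\label{tailB}
|B(\Theta)|_\xi\le\frac\delta8+C\delta\sum_ke^{-2P|\xi-k|}(e^{-Pk}+\delta)\le\frac\delta8+C\delta(e^{-P\xi}+\delta).
\end{equation}
For $F=0$ the same computation applies without the term $e^{-P\xi}$. This proves (a) for small $\delta_0$.

By \eqref{tailB} there is a $\xi_0$, independent of $\delta\le\delta_0$, such that $|B(\Theta)|_\xi\le\delta/4$ for $\xi\ge\xi_0$. Take $\sigma$ and $v_1$ from Proposition \ref{cone}, applied to $\tilde A$, and put
\[
F_1=\big(\tilde A(\Theta)+1_{(-\infty,\xi_0)}B(\Theta)\big)(\cdot+\sigma).
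\]
Then $\|A(\Theta,\cdot+\sigma)-F_1\|_\ul\le\delta/4$ and $\|\kappa^{1/2}e^{qX}F_1-v_1\|\le C\delta$. Hence $F_1\in\cF_0$ if $\delta_0$ is small.
\end{proof}

\section{The Cahn-Hilliard Equation near a Critical Tip}
Let $\B$ have a critical tip of large order $n$. Unless stated otherwise, constants are independent of $\B$ and $n$.

\subsection{Rescaling}
We normalize $dV$ so that the constant factor in (T1) is one. We choose $x_1<\min\{1,x_0\}$ so small that all terms $O(x)$ in Definition \ref{tip} have modulus at most $\eps^3$ for $x\le x_1$. We also fix a cut-off function $\omega(x)$ which is supported in $x<x_1$ and equals one for $x\le x_1/2$. For $R>0$ let
\[
X=\eps^{-2}\log(x/R),\qquad\rho=x/R=e^{\eps^2X},\qquad d\nu=\eps^{-2}x^{-n-1}dV=J\,dX\,dy .
\]
On $\{x\le x_1\}$, both $J$ and $\alpha=|\nabla x|^2$ are $1+O(\eps^3)$. In this section $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the bilinear pairing and the norm of $L^2(\nu)$ on this set. We put
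\[
L=\eps^6x^2\gD,\qquad D=\eps^3x\,\nabla x\cdot\nabla=\alpha\eps\partial_X,\qquad L_0=L-2D,
\]
and $\Gamma(f,g)=\eps^6x^2\nabla f\cdot\nabla g$, $\Gamma(f)=\Gamma(f,f)$. Recall that $n-1=2\eps^{-3}$. If $f$ is locally in $\cD(\gD)$ and $g\in H^1$ has compact support in $0<x<x_1$, then
\begin{equation}\label{Green}
\langle L_0f,g\rangle=-\int\Gamma(f,g)\,d\nu .
\end{equation}
For a function $g=g(X)$ of class $C^{1,1}_\loc$, (T1) gives $\Gamma(g,f)=\eps g'Df$ and
\begin{equation}\label{product}
L_0(gf)=gL_0f+2\eps g'Df+\big(\alpha\eps^2g''+O(\eps^4)g'\big)f .
\end{equation}
The formal transposes with respect to $\nu$ are
\begin{equation}\label{transpose}
D^*=-D+O(\eps^3),\qquad L^*=x^{n-1}Lx^{1-n}=L_0-2D+O(\eps^3),
\end{equation}
where the errors are multiplication operators. Conditions (T2) and (T3) yield
\begin{gather}
D\phi=0,\qquad L_0\phi=-(1-\mu\eps^2)\phi+O(\eps^3),\label{phi}\\
\int g\,\Gamma(f)\,d\nu\ge(1-C\eps^2)\int g\Big((Df)^2+f^2+\frac12(f^\perp)^2\Big)d\nu\label{gap}
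\end{gather}
for odd real $f$ and $g=g(X)\ge0$. Here $f^\perp$ is taken on each slice.

Given an odd energy solution $u$, we define
\[
W_{t,R}=\eps^2R\,\omega u(t),\qquad N(t,R)=\|W_{t,R}\sech X\| .
\]
Regarding $W_{t,R}$ as a function of $(X,y)$, we have
\begin{equation}\label{shift}
W_{t,Re^{\eps^2\xi}}(X,y)=e^{\eps^2\xi}\,W_{t,R}(X+\xi,y).
\end{equation}
A {\em ray} is a curve in the $(t,R)$-plane on which $R^4+64\eps^{-9}t$ is constant. We parametrize it by the slow time $s$ with $dt=\eps^{10}R^4ds$. Then $R(s)=R(0)e^{-16\eps s}$, and $dX/ds=16/\eps$ at a fixed point of $\B$. Along a ray we write $W(s)$ and $N(s)$. Where $\omega=1$, equation \eqref{CH} reads
\begin{equation}\label{scaled}
\frac{dW}{ds}=-16\eps W+\rho^{-2}L\,\mathcal G,\qquad
\mathcal G=-\eps^{-2}\rho^{-2}LW+W^3-\eps^4R^2W,
\end{equation}
the derivative again being taken at a fixed point of $\B$. Finally, for $r_*>0$ let
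\[
\cQ=\{(t,R):\ t\ge0,\ R>0,\ R^4+64\eps^{-9}t\le r_*^4\}.
\]

\subsection{A scale invariant bound}

\begin{proposition}\label{apriori}
For each $C_0$ there is a $C_1$ such that the following holds for large $n$. Let $E_0>0$, and let $r_*\le x_1/4$ be sufficiently small, depending on $\B$ and $E_0$. Let $u$ be an odd energy solution with $\cE(u_0)\le E_0$ and $N(0,R)\le C_0$ for $R\le r_*$. Then $N\le C_1$ on $\cQ$. Along every ray in $\cQ$ and for $s_1<s_2$,
\begin{equation}\label{diss}
N(s_2)^2+c\int_{s_1}^{s_2}\mathcal I\,ds\le N(s_1)^2+C\int_{s_1}^{s_2}N^2ds+\eps .
\end{equation}
Here $c,C>0$ are absolute constants and, with $Z=\rho^{-2}W\sech X$,
\[
\mathcal I=\eps^{-2}\big(\|(L_0+2)Z\|^2+\|Z^\perp\|^2\big)+\|DZ\|^2+\|Z\|^2+\|\rho^{-1}W^2\sech X\|^2 .
\]
\end{proposition}

A solution with these properties, together with the set $\cQ$, will be called {\em controlled}.

\begin{proof}
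{\em Step} 1. The weight in $N$ is singular at the tip, so we first regularize it. For $k$ so large that $\rho^{-4}\ge32$ on $X\le-k$, let
\[
\eta(X)=\max\{\eps\tanh X-\eps(-X-k)_+,\,-1-\eps\},\qquad\psi(X)=\eps^{-1}\int_0^X\eta .
\]
Then $-1-\eps\le\eta\le\eps$ and $|\eta'|\le2\eps$. The function $e^{-\psi}$ equals $\sech X$ for $X\ge-k$ and increases to $\sech X$ as $k\to\infty$. During the proof we write
\[
V=e^{-\psi}W,\qquad Z=\rho^{-2}V,\qquad w=\rho^{-2}e^{-2\psi}.
\]
Near the tip, the density of $e^{-2\psi}d\nu$ with respect to the Riemannian volume is a multiple of $x^{2\eps^{-2}-2}$. For almost every $t$ we have $u(t)\in\cD(\gD)\cap L^6$. Hence all integrals below converge, and the tip does not contribute when we integrate by parts.

The function $\|V\|^2$ is locally absolutely continuous along a ray, and \eqref{scaled} gives
\begin{equation}\label{identity}
\frac12\frac d{ds}\|V\|^2=-16\int(\eps+\eps^{-2}\eta)V^2d\nu+\big\langle\mathcal G,L^*(e^{-\psi}Z)\big\rangle+f_\omega .
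\end{equation}
The term $f_\omega$ collects the errors caused by $\omega$. They are integrals over $x_1/2\le x\le x_1$, where $e^{-\psi}=\sech X$ has bounded derivatives. So $|f_\omega|\,ds\le C_\B R^2e(t)\,dt$, with a constant depending only on $\B$. By Proposition \ref{energy}(a), we have $2\int|f_\omega|\,ds\le\eps$ along every ray in $\cQ$ if $r_*$ is small.

{\em Step} 2. We turn to the fourth order term. Put
\[
a=1+\eta,\qquad b=2a^2+\eta^2\ge\tfrac23,\qquad H=L_0+\eta^2+2\eta,\qquad Q=H+b,
\]
and $M^2=\|QZ\|^2+\|Z\|^2$. By \eqref{Green}, $\|HZ\|+\|DZ\|\le CM$. From \eqref{product} and \eqref{transpose} we obtain
\[
e^{-\psi}\rho^{-2}LW=HZ+2aDZ+e_1,\qquad e^{\psi}L^*(e^{-\psi}Z)=HZ-2aDZ+e_2
\]
with $\|e_1\|+\|e_2\|\le C\eps^2M$. Therefore
\[
\big\langle\rho^{-2}LW,L^*(e^{-\psi}Z)\big\rangle\ge\|HZ\|^2-4\|aDZ\|^2-C\eps^2M^2 .
\]
Since $\eps b'=O(\eps^2)$, another application of \eqref{Green} gives
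\begin{align*}
\|HZ\|^2&=\|QZ\|^2-2\langle HZ,bZ\rangle-\|bZ\|^2\\
&\ge\|QZ\|^2+2\int b\,\Gamma(Z)\,d\nu-\int b(2\eta^2+4\eta+b)Z^2d\nu-C\eps^2M^2 .
\end{align*}
We insert \eqref{gap} and note that $2b\ge4a^2$. With
\[
p(\eta)=b(2-2\eta^2-4\eta-b)=-b\,\eta\,(8+5\eta)
\]
we arrive at
\begin{equation}\label{fourth}
\big\langle\rho^{-2}LW,L^*(e^{-\psi}Z)\big\rangle\ge\frac12\|QZ\|^2+\frac12\|Z^\perp\|^2+\int\big(p(\eta)-C\eps^2\big)Z^2d\nu .
\end{equation}

{\em Step} 3. For the cubic term we use the identity
\[
\int f^3\gD(gf)=\frac34\int f^4\gD g-3\int gf^2|\nabla f|^2
\]
with respect to the Riemannian volume. For $f\in\cD(\gD)\cap L^6$ and $g=x^{1-n}w$ it follows by truncating $f^3$ and integrating by parts. Thus
\[
\big\langle W^3,L^*(wW)\big\rangle=\frac34\int W^4L^*w\,d\nu-\frac34\int w\,\Gamma(|W|W)\,d\nu .
\]
Here $L^*w=(4\eta^2+4\eta+O(\eps^2))w\le C\eps w$. The function $|W|W$ is odd, so \eqref{gap} applies to it, and
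\begin{equation}\label{cubic}
\big\langle W^3,L^*(e^{-\psi}Z)\big\rangle\le-\frac12\int wW^4d\nu .
\end{equation}
The last term in $\mathcal G$ contributes at most $C\eps^4\|V\|M$ to \eqref{identity}.

{\em Step} 4. We claim that for each constant $C$ there is a $C'$ such that, for small $\eps$,
\begin{equation}\label{pointwise}
16\eta+\rho^{-4}\big(p(\eta)-C\eps^2\big)\ge-C'\eps^2 .
\end{equation}
For $X\le-k$ we have $\eta\le-\eps/2$, $p(\eta)\ge|\eta|$ and $\rho^{-4}\ge32$, so the left hand side is nonnegative. For $X\ge-k$ we have $p(\eta)=-16\eta+O(\eps^2)$. There the left hand side is at least
\[
16\eps(1-\rho^{-4})\tanh X-C''\eps^2\rho^{-4}.
\]
The first term is always nonnegative, and it exceeds $4\eps\rho^{-4}$ where $\rho^{-4}\ge2$. This proves \eqref{pointwise}.

As $Z^2=\rho^{-4}V^2$, the estimates \eqref{identity}--\eqref{pointwise} combine to
\[
\frac d{ds}\|V\|^2+\frac1{2\eps^2}\big(\|QZ\|^2+\|Z^\perp\|^2\big)+\|Z\|^2+\int wW^4d\nu\le C\|V\|^2+2|f_\omega| .
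\]
By the Cauchy-Schwarz inequality, $\|V\|^4\le\int wW^4d\nu\int\rho^2e^{-2\psi}d\nu\le3\int wW^4d\nu$. Every point of $\cQ$ lies on a ray which starts at $t=0$ with $R\le r_*$. Hence $\|V\|^2\le\max\{C_0^2,3C\}+\eps$ on $\cQ$. We now integrate in $s$ and let $k\to\infty$. Since $Q=L_0+2+O(\eps)$ on $X\ge-k$ and $\|DZ\|\le CM$, monotone convergence gives both assertions.
\end{proof}

If $u$ is controlled and $(t,2R)\in\cQ$, then \eqref{shift} shows that
\begin{equation}\label{cells}
\|W_{t,R}\sech(X-\xi)\|\le e^{-\eps^2\xi}C_1,\qquad|\xi|\le\eps^{-2}\log2 .
\end{equation}
For $\pm X\ge\xi\ge0$ we have $\sech X\le2e^{-\xi}\sech(X\mp\xi)$. Consequently
\begin{equation}\label{tight}
\|1_{\{|X|\ge\xi\}}W_{t,R}\sech X\|\le4C_1e^{-\xi/2},\qquad0\le\xi\le\eps^{-2}\log2 .
\end{equation}
The condition $(t,2R)\in\cQ$ is preserved when $(t,R)$ moves forward along a ray.

\subsection{Convergence to the amplitude equation}
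We now consider a sequence $\B_j$ with critical tips such that
\begin{equation}\label{sequence}
n_j\to\infty,\qquad\mu_j\to\mu,\qquad\int_{Y_j}\phi_j^4\,dy\to\kappa .
\end{equation}
Then $\mu\ge\mu_0$ and $\kappa\ge1$. We mostly omit the index $j$. The carrier wave is
\[
E(s,X)=\exp\big(iX/\eps-8is/\eps^2\big).
\]

\begin{proposition}\label{conv}
Let $u_j$ be controlled solutions on $\B_j$ with the same constant $C_1$, and let $(t_j,2R_j)\in\cQ_j$. Let $W_j(s)$ be the rescaled solution along the ray with initial point $(t_j,R_j)$ at $s=0$. Given $s_*>0$, there are a subsequence and a solution $A$ of \eqref{GL} on $[0,s_*]$ with $\|A(s)\|_\ul\le2C_1$ such that, for every bounded interval $I$, the following holds.
\begin{itemize}
\item[(a)] $\overline{E(s)}\int_YW_j(s)\phi\,dy\rightharpoonup A(s)$ in $L^2(I)$ for each $s\in[0,s_*]$.
\item[(b)] If $s_j\to s\in(0,s_*)$, then $\big\|W_j(s_j)-2\Re\big(A(s)E(s_j)\big)\phi\big\|_{L^2(I\times Y)}\to0$.
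\end{itemize}
\end{proposition}

\begin{proof}
For large $j$ we have $\omega=1$ where $X\in I$. Denote the norm of $L^2((0,s_*)\times I\times Y)$ by $\|\cdot\|_I$. From \eqref{diss} and \eqref{product} we get
\begin{equation}\label{local}
\|(L_0+2)W\|_I+\|W^\perp\|_I\le C_I\eps,\qquad\|DW\|_I+\|LW\|_I+\|W^2\|_I\le C_I .
\end{equation}

{\em Step} 1. We extract the envelope. Let
\[
a_0=\int_Y\alpha W\phi\,J\,dy,\qquad a_1=\int_Y(DW)\phi\,J\,dy,\qquad A_j=\tfrac12\bar E\,(a_0-ia_1).
\]
We pair $DW$ and $L_0W$ with $f(X)\phi$, where $f\in C_c^\infty(\R)$. Then \eqref{Green}, \eqref{transpose}, \eqref{phi} and \eqref{local} give
\[
\eps\partial_Xa_0=a_1+O(\eps),\qquad
\eps\partial_Xa_1=\int_Y(\phi L_0W-WL_0\phi)\,J\,dy=-a_0+O(\eps),
\]
where the errors are measured in $\|\cdot\|_I$. The leading terms cancel in $\eps\partial_XA_j$. So $A_j$ is bounded in $L^2(0,s_*;H^1(I))$. Moreover $a_0=2\Re(A_jE)$, and therefore
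\begin{equation}\label{envelope}
\|W-2\Re(A_jE)\phi\|_I\le C_I\eps .
\end{equation}

{\em Step} 2. Let $B_j=\bar E\int_YW\phi\,J\,dy$ and $f\in C_c^\infty(\R)$. We test \eqref{scaled} with $f\bar E\phi$. Since $dX/ds=16/\eps$, we obtain
\[
\frac d{ds}\int B_jf\,dX=\int B_j\Big(\frac{16}\eps f'-\frac{8i}{\eps^2}f-16\eps f\Big)dX+\big\langle\mathcal G,L^*(\rho^{-2}f\bar E\phi)\big\rangle .
\]
By \eqref{product}--\eqref{phi}, $L^*(f\bar E\phi)=(\Lambda f)\bar E\phi+O(\eps^3)(1+|\phi|)$ on the support of $f$, where
\[
\Lambda=(-2+2i)-(2+2i)\eps\partial_X+\eps^2(\partial_X^2+\mu_j).
\]
In the fourth order term we use this twice. The first error is paired with $LW$ and the second with $W$, so both contribute $O(\eps)$ by \eqref{local}. As $\rho^{-2}=e^{-2\eps^2X}$,
\[
(\Lambda\rho^{-2})^2f=-8if+16\eps f'-\eps^2\big(df''-32iXf+4(1-i)\mu_jf\big)+O(\eps^3).
\]
Hence the terms of order $\eps^{-2}$ and $\eps^{-1}$ cancel, and
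\begin{equation}\label{weak}
\begin{split}
\frac d{ds}\int B_jf\,dX={}&\int B_j\big(df''-32iXf+4(1-i)\mu_jf\big)dX\\
&-2(1-i)\langle W^3,f\bar E\phi\rangle+O(\eps),
\end{split}
\end{equation}
with the error measured in $L^{4/3}(0,s_*)$. The whole right hand side is bounded in this space.

{\em Step} 3. By \eqref{cells}, $\limsup_j\sup_s|B_j(s)|_\xi\le2C_1$ for each $\xi$. In view of \eqref{weak} and the Arzel\`a-Ascoli theorem, a subsequence of $B_j$ converges in $C([0,s_*];H^{-1}(I))$ for all $I$. The limit $A$ satisfies $\|A(s)\|_\ul\le2C_1$ and (a).

By \eqref{envelope}, $B_j=A_j+\bar E^2\bar A_j+O(\eps)$. The middle term tends to zero in $L^2(0,s_*;H^{-1}(I))$, by Step 1 and an integration by parts. Interpolation with the bound of Step 1 shows that $A_j\to A$ in $L^2((0,s_*)\times I)$. Also $A\in L^2(0,s_*;H^1(I))$, so $A$ is locally in $L^6$.

Put $\tilde W=2\Re(AE)\phi$. Then $\|W-\tilde W\|_I\to0$, and both functions are bounded in $L^4$. So their difference tends to zero in $L^{18/5}$, and $W^3-\tilde W^3$ tends to zero in $L^{6/5}$. Since $\|\phi\|_{L^6}\le10$, we may replace $W$ by $\tilde W$ in \eqref{weak}. By the Riemann-Lebesgue lemma, $\bar E\int_Y\tilde W^3\phi\,J\,dy$ tends weakly to $3\kappa|A|^2A$. Thus $A$ solves \eqref{GL}.

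{\em Step} 4. The function $N_\infty(s)^2=2\int|A(s)|^2\sech^2X\,dX$ is continuous. By Step 3 and \eqref{tight} we may assume that $N_j(\tau)\to N_\infty(\tau)$ for almost all $\tau$. We apply \eqref{diss} between such a $\tau<s$ and $s_j$, and then let $\tau\uparrow s$. This gives $\limsup N_j(s_j)\le N_\infty(s)$. On the other hand, $B_j(s_j)\rightharpoonup A(s)$ in $L^2(I)$. Expanding the square, we find
\[
\limsup\big\|1_I\big(W_j(s_j)-2\Re(A(s)E(s_j))\phi\big)\sech X\big\|^2\le2\int_{\R\setminus I}|A(s)|^2\sech^2X\,dX .
\]
As $I$ can be taken arbitrarily large, (b) follows.
\end{proof}

\section{Blow-up in Finite Time}
If Theorem \ref{main} were false, there would be a sequence of counterexamples $\B_j$ with $n_j\to\infty$. After passing to a subsequence, it would satisfy \eqref{sequence}. We therefore fix a sequence with \eqref{sequence} and prove that the conclusion of the theorem holds for all large $j$.

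\subsection{Fronts}
For a function $F$ on $\R$ let
\[
\iota F=2\Re\big(F(X)e^{iX/\eps}\big)\phi(y).
\]
For functions of $(X,y)$ we denote by $|\cdot|_\xi$ the norm of $L^2((\xi,\xi+1)\times Y,dX\,dy)$. Then $|\iota F|_\xi\le2|F|_\xi$. We make the following choices, none of which depends on $j$.

First, $P$, $\cF$, $\cF_0$, $\Theta$ and $\delta_0$ are those of Section 3 for the limits $\mu$ and $\kappa$. We fix $F_*\in\cF_0\cap C_c^\infty(\R)$ and a constant $C_0$ with
\begin{equation}\label{C0}
e^{\eps^2\xi}\,\|\iota F_*\sech(X-\xi)\|_{L^2(\nu)}\le C_0-1\qquad\text{for all }\xi\in\R\text{ and all large }j .
\end{equation}
Let $C_1$ be the corresponding constant of Proposition \ref{apriori}. We choose $\ell>0$ such that
\begin{equation}\label{ell}
\kappa^{1/2}\|e^{PX}f\|_{L^2(-\infty,-\ell)}\le1\qquad\text{whenever }\|f\|_\ul\le2C_1 .
\end{equation}
As $\Pi$ has finite rank, there is an $\ell_1$ with $\|\Pi1_{(\ell_1,\infty)}\|\le1/4$. For $F=\kappa^{-1/2}e^{-qX}v\in\cF_0$ we then have $\|\Pi1_{(0,\ell_1)}v\|_{L^2}\ge1$. So there is a $c_1>0$ such that
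\begin{equation}\label{c1}
\max_{0\le\xi\le\ell_1}|F|_\xi\ge c_1\qquad\text{for all }F\in\cF_0 .
\end{equation}
Finally we put $\delta=\min\{\delta_0,c_1/2\}$.

\begin{definition}\label{front}
A controlled solution has a {\em front at $(t,R)$} if there is an $F\in\cF_0\cap C_c^\infty(\R)$ with $\|F'\|_{L^2}\le\eps^{-1/2}$ and
\[
|W_{t,R}-\iota F|_\xi\le\delta\qquad\text{for }-\ell\le\xi\le\eps^{-3/2}.
\]
\end{definition}

For such an $F$ and $\xi\ge0$, integration by parts gives $|\iota F|_\xi^2=2|F|_\xi^2+O(\eps^{1/2})$. By \eqref{c1} there is thus a $c_2>0$ such that, for large $j$,
\begin{equation}\label{lower}
N(t,R)\ge c_2\qquad\text{if there is a front at }(t,R).
\end{equation}

\subsection{From one scale to the next}

\begin{proposition}\label{step}
Let $j$ be large. If a controlled solution on $\B_j$ has a front at $(t,R)$, and $(t,4R)\in\cQ$, then it has a front at $(t',R')$, where
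\[
64\eps^{-9}(t'-t)=R^4\big(1-e^{-64\eps\Theta}\big),\qquad R'=Re^{-16\eps\Theta+\eps^2\sigma}
\]
for some $\sigma$ with $|\sigma|\le81P\Theta$.
\end{proposition}

\begin{proof}
Suppose that there are counterexamples for infinitely many $j$, with functions $F_j$ as in Definition \ref{front}. We pass to subsequences without further mention. Note that the ray starting at $(t,R)$ reaches the time $t'$ at $s=\Theta$. Let $A$ be the limit along these rays given by Proposition \ref{conv} with $s_*=\Theta+1$.

{\em Step} 1. We determine the new profile. The functions $\kappa^{1/2}e^{qX}F_j$ converge weakly to some $v$ with $\|v\|_{L^2}\le4$ and $\|\Pi v\|_{L^2}\ge2$. So $F_j\rightharpoonup F=\kappa^{-1/2}e^{-qX}v$ in $L^2_\loc$. Since $\eps\|F_j'\|_{L^2}\to0$, we also have $e^{-2iX/\eps}\bar F_j\rightharpoonup0$. By Proposition \ref{conv}(a), $A(0)-F$ is the weak limit of $e^{-iX/\eps}\int_Y(W_{t,R}-\iota F_j)\phi\,dy$. Hence $|A(0)-F|_\xi\le\delta$ for all $\xi\ge-\ell$.

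We redefine $F$ to be $A(0)$ on $X<-\ell$. This does not change $\Pi v$, and by \eqref{ell} the new function lies in $\cF$. It satisfies $\|A(0)-F\|_\ul\le\delta$. Let $\sigma$ and $F_1$ be given by Theorem \ref{trap}(b). Approximating $e^{qX}F_1$ in $L^2(\R)$, we find $F_2\in\cF_0\cap C_c^\infty(\R)$ with
\[
|A(\Theta,\cdot+\sigma)-F_2|_\xi\le\delta/3\qquad\text{for all }\xi\ge-\ell .
\]
Define $R'$ with this $\sigma$. The function $E(\Theta,\sigma)F_2$ is admissible in Definition \ref{front} for large $j$. As there is no front at $(t',R')$, there are $\xi_j\in[-\ell,\eps^{-3/2}]$ with
\begin{equation}\label{fail}
\big|W_{t',R'}-\iota\big(E(\Theta,\sigma)F_2\big)\big|_{\xi_j}>\delta .
\end{equation}
If $\xi_j$ were bounded, then \eqref{shift} and Proposition \ref{conv}(b) would bound the left hand side by $2\delta/3+o(1)$. So $\xi_j\to\infty$, and \eqref{fail} says that $|W_{t',R'}|_{\xi_j}>\delta$.

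{\em Step} 2. We follow the ray through $(t',R'e^{\eps^2\xi_j})$ back to the time $t$. Let its radius there be $\hat R=Re^{\eps^2\hat\xi_j}$. The difference of the values of $R^4$ on two rays is constant in time, so
\[
e^{4\eps^2\hat\xi_j}-1=e^{-64\eps\Theta}\big(e^{4\eps^2(\xi_j+\sigma)}-1\big).
\]
As $\eps^2\xi_j\le\eps^{1/2}$, this gives $\hat\xi_j=(\xi_j+\sigma)\big(1-(64\Theta+o(1))\eps\big)$. It follows that
\begin{equation}\label{inside}
\hat\xi_j\to\infty\qquad\text{and}\qquad\eps^{-3/2}-\hat\xi_j\to\infty .
\end{equation}
The slow time which elapses on this ray between $t$ and $t'$ is
\[
s_j=\Theta-\frac\eps{16}\big(\xi_j+\sigma-\hat\xi_j\big)\to\Theta .
\]
Moreover $\hat R\le2R$, so Proposition \ref{conv} applies to the rays starting at $(t,\hat R)$. Denote the rescaled solutions by $\hat W_j$ and their limit by $\hat A$.

Fix $\xi\in\R$. By \eqref{inside}, the point $\hat\xi_j+\xi$ eventually lies in the range covered by Definition \ref{front}, and $|F_j|_{\hat\xi_j+\xi}\le4e^{-P(\hat\xi_j+\xi)}\to0$. In view of \eqref{shift}, $|\hat W_j(0)|_\xi\le\delta+o(1)$. Hence $\|\hat A(0)\|_\ul\le\delta$, and $\|\hat A(\Theta)\|_\ul\le\delta/4$ by Theorem \ref{trap}(a). Proposition \ref{conv}(b) now gives
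\[
|W_{t',R'}|_{\xi_j}=e^{-\eps^2\xi_j}|\hat W_j(s_j)|_0\le\delta/2+o(1).
\]
This contradicts Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We fix a large $j$ and write $\B=\B_j$. For small $R_0>0$ let
\[
U_{R_0}(x,y)=(\eps^2R_0)^{-1}(\iota F_*)\big(\eps^{-2}\log(x/R_0),y\big).
\]
This function has the form $f(x)\phi(y)$ with $f\in C_c^\infty(0,x_0)$. By (T1) and (T2),
\begin{equation}\label{small}
\|U_{R_0}\|_{H^1}^2+\|U_{R_0}\|_{L^4}^4\le C_\B R_0^{n-3}\to0\qquad\text{as }R_0\to0 .
\end{equation}
Given $K\ge1$, we consider the initial values
\begin{equation}\label{data}
u_0=U_{R_0}+g,\qquad g\text{ odd},\quad\|g\|_{H^1}+\|g\|_{L^\infty}<K .
\end{equation}
Their energies have a common bound $E_0$. We choose $r_*\le1/K$ as in Proposition \ref{apriori}. We then admit all $R_0\le\min\{r_*/5,\delta/K\}$ which are so small that $\omega=1$ on the support of $U_{R_0}$. Let $\cO$ be the set of all functions \eqref{data}, as $K$ and the admitted $R_0$ vary. It is open in the odd part of $H^1\cap L^\infty$ and contains the functions $U_{R_0}$. By \eqref{small} and truncation, it is dense in the odd part of $H^1\cap L^4$.

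Let $u_0\in\cO$. The contribution of $g$ to $W_{0,R}$ is at most $\eps^2RK$ in modulus. Together with \eqref{shift} and \eqref{C0}, this gives $N(0,R)\le C_0$ for $R\le r_*$. So the energy solution $u$ is controlled. It has a front at $(0,R_0)$, with profile $F_*$.

Starting from $t_0=0$, we apply Proposition \ref{step} repeatedly. We obtain fronts at points $(t_k,R_k)$ with
\[
e^{-17\eps\Theta}\le\frac{R_{k+1}}{R_k}\le e^{-15\eps\Theta},\qquad
64\eps^{-9}(t_{k+1}-t_k)=(1+O(\eps))\,(R_k^4-R_{k+1}^4).
\]
Summation gives $64\eps^{-9}t_k\le2R_0^4$. Since $R_0\le r_*/5$, we have $(t_k,4R_k)\in\cQ$, so the iteration never stops. The times $t_k$ increase to a finite limit $T$. As $64\eps^{-9}=8(n-1)^3$, summation from $k$ to infinity shows that $\cR(t_k)=(1+O(\eps))R_k$.

Now let $t_k\le t\le t_{k+1}$, and let $R$ be the radius at time $t$ of the ray through $(t_{k+1},R_{k+1})$. Then $R=(1+O(\eps))R_{k+1}=(1+O(\eps))\cR(t)$. In particular $(t,2R)\in\cQ$, and the slow time between the two points is bounded independently of $j$ and $k$. By \eqref{lower}, \eqref{diss} and Gronwall's lemma,
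\[
c_2^2\le C\big(N(t,R)^2+\eps\big).
\]
Since $j$ is large, we conclude that $c_3\le N(t,R)\le C_1$ with $c_3>0$ independent of $j$ and $t$. By \eqref{tight}, at least half of $N(t,R)^2$ comes from a region $|X|\le\xi$, with $\xi$ independent of $j$ and $t$. This region is contained in $\Sigma(t)$. On $\Sigma(t)$ we have $W_{t,R}=\eps^2Ru(t)$, and $\sech^2X\,d\nu$ is comparable to the normalized volume, with constants depending only on $\B$. So the mean of $u(t)^2$ over $\Sigma(t)$ is comparable to $\cR(t)^{-2}$. This is \eqref{rate}, and Theorem \ref{main} is proved.\hfill$\Box$

\end{document}
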